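\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\title[Rationality of cycles via torsors]{Rationality of cycles over function fields of exceptional homogeneous varieties: a short proof via torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}

\begin{document}

\begin{abstract}
We give a short proof, valid in every characteristic, of Fino's theorem on the rationality of cycles over the function field of a projective homogeneous variety of type $F_4$ or $E_8$. The proof works on the torsor that defines the group and uses no motives.
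\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be any field, $G$ a simple algebraic $F$-group of type $F_4$ or $E_8$, and $X$ a projective homogeneous $G$-variety, that is, the variety of parabolic subgroups of $G$ of some type. Put $p=3$ for $F_4$ and $p=5$ for $E_8$. We denote the integral Chow group by $\CH$ and set $\Ch=\CH/p$. This note gives a new proof of the following result of R.\,Fino \cite[Theorem 1.1]{Fino1}.

\begin{thm}\label{main}
Let $Y$ be an equidimensional $F$-variety. The restriction
\[\Ch^m(Y)\longrightarrow \Ch^m(Y_{F(X)})\]
is onto in each of the following cases:
\begin{itemize}
\item[(i)] $m\leq p$;
\item[(ii)] $m=p+1$, and $1\notin\deg\Ch_0(X_{F(\zeta)})$ for all generic points $\zeta$ of $Y$.
\end{itemize}
\end{thm}

Statements of this kind go back to Vishik's work on quadrics \cite{Vishik}. In characteristic $0$, Theorem \ref{main} falls under a theorem of Karpenko and Merkurjev on generic splitting varieties \cite[Theorem 4.3]{KM1}. Fino has given two proofs. The original one \cite{Fino1} starts from the $J$-invariant and the motivic decomposition of \cite{PSZ}. It compares the $\gamma$-filtration with the topological filtration one codimension at a time, using generic torsors, the results of \cite{GZ}, and the Chow groups of Rost motives in characteristic $0$ \cite[Theorem RM.10]{KM1}. The second proof \cite[\S4]{Fino2} requires $\operatorname{char}F\neq p$. It uses the fact that the Rost invariant modulo $p$ is a symbol, together with the Rost motive of that symbol, to replace $X$ by an $\SL_1(A)$-torsor, where $A$ is a division algebra of degree $p$. That torsor is then treated with the help of Rost's theorem on the Chow ring of $\SL_1(A)$ \cite[Theorem 8.2]{KM2}.

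We work instead with the torsor $V$, under the split group $G_0$, that defines $G$. Case (i) comes from the equality $K_0(V)=\Z$, which forces $\Ch^i(V)=0$ for $0<i\leq p$. For case (ii), the group $\Ch^{p+1}(V)$ is a quotient of the cyclic group $H^1(V,K_2)$. If $1\notin\deg\Ch_0(X)$, then a prime-to-$p$ multiple of a generator of $H^1(V,K_2)$ is pulled back from $\SL_n$. Since $\Ch^{p+1}(\SL_n)=0$, this gives $\Ch^{p+1}(V)=0$. The two vanishing statements are proved in Section 2, and the theorem is deduced in Section 3.

Thus motivic decompositions, Rost motives, the $J$-invariant, the $\gamma$-filtration, symbols and the passage to characteristic $0$ all drop out. Apart from basic intersection theory and $K$-theory, we quote five standard facts, stated as (A)--(E) where they are needed. The only one specific to $F_4$ and $E_8$ is Kac's description of the ring $\Ch(G_0)$, which both of Fino's proofs also use, through \cite{PSZ}.

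The closest earlier argument is Fino's treatment of $\SL_1(A)$-torsors in \cite[\S\S2--3]{Fino2}, which builds on \cite[\S3]{KM2}. From these papers we take Lemma \ref{bgq}, and from \cite{Fino2} the idea of asking whether the generator of $H^1(-,K_2)$ descends to the torsor. The transfer argument used there needs the split group to have trivial Chow groups in positive codimension, which is false for $G_0$. Lemma \ref{rep} replaces it, and this is what allows us to stay on $V$. The construction in that lemma is the usual one for showing that Dynkin indices annihilate the Rost invariant, see \cite[Part II]{GMS}.

\begin{rem}
The proof also covers type $G_2$ with $p=2$. Fact (D) holds for this pair, and in Lemma \ref{rep} one takes the $7$-dimensional representation, for which $N=2$.
\end{rem}

\section{Chow groups of torsors in small codimension}

The goal of this section is Propositions \ref{low} and \ref{top}. We begin with the spectral sequence on which both rest.

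\medskip
\noindent\textbf{(A)} A smooth quasi-projective variety $U$ has a Brown--Gersten--Quillen spectral sequence
\[E_2^{s,t}=H^s(U,K_{-t})\Longrightarrow K_{-s-t}(U),\]
with $E_2^{i,-i}=\CH^i(U)$, and $E_2^{s,t}=0$ unless $0\leq s\leq -t$ \cite[\S7]{Quillen}. It agrees with the Zariski descent spectral sequence \cite{GS}, so it is compatible with field extensions and with all morphisms of smooth varieties. Each differential $d_r$, $r\geq2$, with target $E_r^{i,-i}$ has finite order, and a prime $l$ can divide this order only if $l-1$ divides $r-1$ \cite[Theorem 3.4]{Adams}.

\begin{lemma}[cf. {\cite[\S3]{KM2}, \cite[\S2]{Fino2}}]\label{bgq}
For every smooth quasi-projective variety $U$ there is a homomorphism
\[\delta\colon H^1(U,K_2)\longrightarrow\Ch^{p+1}(U),\]
compatible with pull-backs and field extensions. If $K_0(U)=\Z$, then $\delta$ is onto and $\Ch^i(U)=0$ for $0<i\leq p$.
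\end{lemma}

\begin{proof}
Localize the spectral sequence at $p$, and let $0<i\leq p+1$. No nonzero differential leaves $E_r^{i,-i}$. Those that arrive are
\[d_r\colon E_r^{i-r,\,r-i-1}\longrightarrow E_r^{i,-i},\qquad 2\leq r\leq i.\]
For $r=i$ the differential is zero, because the edge map from $K_1(U)$ to $H^0(U,K_1)=\mathcal{O}(U)^\times$ is onto. For $r<i$ it is zero by (A), unless $r=p$ and $i=p+1$. In particular $E_r^{1,-2}$, which receives no differential, emits none for $r<p$. The one remaining differential is therefore a map
\[d_p\colon H^1(U,K_2)_{(p)}\longrightarrow\CH^{p+1}(U)_{(p)},\]
and it induces $\delta$ by reduction modulo $p$. We have shown that $E_\infty^{i,-i}$ equals $\CH^i(U)_{(p)}$ for $i\leq p$, and equals the cokernel of $d_p$ for $i=p+1$. These groups are subquotients of the kernel of the rank map on $K_0(U)_{(p)}$, so they vanish if $K_0(U)=\Z$.
\end{proof}

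Now let $G_0$ be the split $F$-group of type $F_4$ or $E_8$. It is simply connected. Fix a split maximal torus $T$ and a Borel subgroup $B\supset T$, and let $V$ be any right $G_0$-torsor over $F$. Each character $\chi$ of $B$ defines a line bundle $L_\chi$ on $V/B$, whose pull-back to $V$ is trivial.

\medskip
\noindent\textbf{(B)} For a torsor $V$ under a split simply connected group, the classes of the $L_\chi$ generate the group $K_0(V/B)$. This is Panin's theorem \cite{Panin} in the case of trivial Tits algebras, applied to Steinberg's basis \cite{Steinberg}.

\medskip

The map $V/T\to V/B$ is a Zariski locally trivial fibration in affine spaces, and the $T$-torsor $V$ is open in a direct sum of line bundles over $V/T$. By homotopy invariance and localization, the pull-backs
\begin{equation}\label{onto}
K_0(V/B)\to K_0(V)\quad\text{and}\quad\Ch(V/B)\to\Ch(V)\quad\text{are onto.}
\end{equation}

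\begin{prop}\label{low}
We have $\Ch^i(V)=0$ for $0<i\leq p$, and the map $\delta\colon H^1(V,K_2)\to\Ch^{p+1}(V)$ is onto.
\end{prop}

\begin{proof}
By (B) and \eqref{onto}, the trivial line bundle generates $K_0(V)$. So $K_0(V)=\Z$, and Lemma \ref{bgq} applies.
\end{proof}

The rest of the section is needed only for case (ii) of the theorem. A bar denotes extension of scalars to a separable closure $\ov F$. We fix $e\in V(\ov F)$ and identify $\ov G_0$ with $\ov V$ by $g\mapsto eg$.

\medskip
\noindent\textbf{(C)} Let $H$ be a split simple simply connected group. Then $H^1(H,K_2)$ is the group of Weyl-invariant integral quadratic forms on the cocharacter lattice, compatibly with field extensions and group homomorphisms. It is infinite cyclic, generated by the form $q_H$ that takes the value $1$ on the coroots of long roots \cite[Part II, \S\S6--7]{GMS}. For every $H$-torsor $V$, the restriction $H^1(V,K_2)\to H^1(\ov V,K_2)$ is injective \cite[Part II, \S9]{GMS}.

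\medskip
\noindent\textbf{(D)} Pull-back identifies $\Ch(G_0)$ with the quotient of $\Ch(G_0/B)$ by the ideal generated by the classes $c_1(L_\chi)$ \cite{Groth}. This quotient is $(\Z/p)[y]/(y^p)$, with $y$ of codimension $p+1$ (see \cite[Table 2]{Kac} or \cite[Table 4.13]{PSZ}).

\medskip

Write $q$ for the generator $q_{G_0}$ of $H^1(\ov V,K_2)$. Put $N=6$ for $F_4$ and $N=60$ for $E_8$. In both cases $N/p$ is an integer prime to $p$.

\begin{lemma}\label{rep}
There is $v\in H^1(V,K_2)$ such that $\ov v=Nq$ and $\delta(v)=0$.
\end{lemma}

\begin{proof}
Let $\rho\colon G_0\to\SL_n$ be the $26$-dimensional Weyl module for $F_4$, and the adjoint representation for $E_8$. The form $q_{\SL_n}$ is $\frac12\sum x_i^2$. So by (C),
\[\rho^*q_{\SL_n}=\Bigl(\tfrac12\sum_\mu\langle\mu,\alpha^\vee\rangle^2\Bigr)\,q_{G_0},\]
where $\alpha$ is a long root and $\mu$ runs over the weights of $\rho$. For $F_4$ the nonzero weights are the $24$ short roots; twelve pair with $\alpha^\vee$ to $\pm1$ and the others to $0$. For $E_8$ they are the $240$ roots; two pair to $\pm2$, another $112$ pair to $\pm1$, and the others to $0$. Hence $\rho^*q_{\SL_n}=Nq_{G_0}$.

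The $\SL_n$-torsor induced from $V$ by $\rho$ is trivial, by Hilbert's Theorem 90. So there is an $F$-morphism $f\colon V\to\SL_n$ with $f(xg)=f(x)\rho(g)$. Over $\ov F$, the morphism $f$ is $\rho$ followed by left translation by $f(e)$. This translation acts by $\pm1$ on the infinite cyclic group $H^1(\ov{\SL}_n,K_2)$. Thus $v=\pm f^*q_{\SL_n}$ satisfies $\ov v=Nq$ for a suitable sign.

Finally, $\Ch^{p+1}(\SL_n)=0$, because the variety $\SL_n$ is a retract of $\GL_n$, which is open in an affine space. Therefore $\delta(v)=\pm f^*\delta(q_{\SL_n})=0$.
\end{proof}

\begin{prop}\label{top}
If $1\notin\deg\Ch_0(V/B)$, then $\Ch^{p+1}(V)=0$.
\end{prop}

\begin{proof}
By Proposition \ref{low}, it is enough to show that $\delta(u)=0$ for every $u\in H^1(V,K_2)$. Write $\ov u=aq$ with $a\in\Z$.

Suppose that $a$ is prime to $p$. Then $\ov{\delta(u)}=a\,\delta(q)$ generates $\Ch^{p+1}(\ov V)$, by Proposition \ref{low} over $\ov F$. Use \eqref{onto} to lift $\delta(u)$ to $z\in\Ch^{p+1}(V/B)$. By (D) and induction on the codimension, $\ov z$ and the classes $c_1(L_\chi)$ generate the ring $\Ch(\ov{V/B})$. All these generators are defined over $F$. Hence so is the class of a point, contrary to the hypothesis.

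So $p$ divides $a$. With $v$ as in Lemma \ref{rep}, the injectivity in (C) gives
\[(N/p)\,u=(a/p)\,v.\]
Applying $\delta$, we get $(N/p)\,\delta(u)=0$. As $N/p$ is prime to $p$, it follows that $\delta(u)=0$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We first prove the theorem with the function field of a torsor in place of $F(X)$, and then descend to $F(X)$.

The split group $G_0$ of the same type as $G$ is its own automorphism group. So $G$ is the twist of $G_0$ by a $G_0$-torsor $V$, and $X\simeq V/P$ for a parabolic subgroup $P\supset B$ of $G_0$. We may assume $P\neq G_0$, since otherwise $X=\Spec F$. The projection $V\to X$ gives restriction maps
\begin{equation}\label{comp}
\Ch^m(Y)\longrightarrow\Ch^m(Y_{F(X)})\longrightarrow\Ch^m(Y_{F(V)}).
\end{equation}
We show that the composite is onto and that the second map is injective. The first step is the standard fibration argument of \cite[Lemma 88.5]{EKM} and \cite[Proposition 2.8]{KM1}.

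\begin{lemma}\label{surj}
In cases \textup{(i)} and \textup{(ii)}, the composite \eqref{comp} is onto.
\end{lemma}

\begin{proof}
The results of Section 2 hold over any field. They show that
\begin{equation}\label{van}
\Ch^{m-i}(V_{F(y)})=0\quad\text{for every point $y\in Y$ of codimension $i<m$.}
\end{equation}
Indeed, this is Proposition \ref{low} unless $m=p+1$ and $y$ is a generic point. In that case $1\notin\deg\Ch_0(X_{F(y)})$. The same then holds for $(V/B)_{F(y)}$, which maps to $X_{F(y)}$, so Proposition \ref{top} applies.

By localization, $\Ch^m(Y\times V)\to\Ch^m(Y_{F(V)})$ is onto. So it suffices to show that the class of every integral closed subvariety $Z\subset Y\times V$ of codimension $m$ is pulled back from $Y$. Let $y\in Y$ be the image of the generic point of $Z$, let $i$ be its codimension, and let $W$ be its closure. Then $Z$ has codimension $m-i$ in the integral variety $W\times V$; in particular $i\leq m$.

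We use descending induction on $i$. If $i=m$, then $Z=W\times V$ and we are done. If $i<m$, then by \eqref{van} the class of $Z$ vanishes in $\Ch^{m-i}(W'\times V)$ for some dense open $W'\subset W$. By localization, $[Z]$ is represented by a cycle on $(W\smallsetminus W')\times V$. The induction hypothesis applies to each component of that cycle.
\end{proof}

For the second step we need the last quoted fact.

\medskip
\noindent\textbf{(E)} A torsor under a split simple simply connected group has a closed point of degree prime to $l$, for every prime $l$ that is not a torsion prime of the group. Types $A$ and $C$ have no torsion prime, types $B$ and $D$ have at most the prime $2$, and types $E_6$ and $E_7$ have the primes $2$ and $3$ (see \cite{Groth} and \cite[\S1]{Totaro}).

\begin{lemma}\label{inj}
The second map in \eqref{comp} is injective for every $m$.
\end{lemma}

\begin{proof}
Put $K=F(X)$. The generic fiber $S$ of $V\to X$ is a $P$-torsor over $K$, and $K(S)=F(V)$.

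We claim that $S$ has a point over a finite extension $L/K$ of degree prime to $p$. Let $H$ be the derived group of a Levi subgroup $M\supset T$ of $P$. Over any extension of $K$, torsors under the split torus $M/H$ and under the unipotent radical of $P$ are trivial. So it is enough to prove the claim for $H$-torsors. Now $H$ is a product of split simple simply connected groups, whose Dynkin diagrams are proper subdiagrams of that of $G_0$. Their types are among $A$, $B$, $C$ when $p=3$, and among $A$, $D$, $E_6$, $E_7$ when $p=5$. The claim follows by applying (E) to one factor after another.

The restriction $\Ch(Y_K)\to\Ch(Y_L)$ is injective, because following it by the push-forward gives multiplication by $[L:K]$. The variety $S_L\simeq P_L$ is rational, so $L(S)/L$ is purely transcendental and $\Ch(Y_L)\to\Ch(Y_{L(S)})$ is bijective. Thus $\Ch(Y_K)\to\Ch(Y_{L(S)})$ is injective. This map factors through $\Ch(Y_{K(S)})$, which proves the lemma.
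\end{proof}

Now let $\beta\in\Ch^m(Y_{F(X)})$, in case (i) or (ii). By Lemma \ref{surj} there is $\gamma\in\Ch^m(Y)$ with $\gamma_{F(V)}=\beta_{F(V)}$. By Lemma \ref{inj}, $\gamma_{F(X)}=\beta$. Theorem \ref{main} is proved.\qed

\end{document}
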